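\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fb}{\bar{\mathbb{F}}_q}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Fr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{innerconj}{Conjecture}
\newenvironment{customconj}[1]
  {\renewcommand\theinnerconj{#1}\innerconj}{\endinnerconj}
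\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\begin{document}

\title{Rigid lattices and maximality of geometric monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth projective family over a smooth $\F_q$-variety, Hui proved that the $\ell$-adic geometric monodromy is maximal for large $\ell$ if the cohomology with $\F_\ell$-coefficients is semisimple. Cadoret, Hui and Tamagawa later removed the hypothesis. We give a short proof of the unconditional statement, together with the comparison of invariant dimensions and the geometric semisimplicity modulo $\ell$. All three follow from the vanishing of an $H^1$ on an affine curve and an elementary conjugation lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, separated, geometrically connected variety over $\F_q$ with a geometric point $\bar x_0$, and let $f:Y\to X$ be smooth and projective. Fix an integer $w$. For a prime $\ell\nmid q$, the group $\pi_1^{et}(X)$ acts on
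$$V_\ell:=H^w(Y_{\bar x_0},\Q_\ell)\qquad\text{and}\qquad \bar V_\ell:=H^w(Y_{\bar x_0},\F_\ell).$$
Write $\Gamma_\ell^{\geo}\subset\GL(V_\ell)$ for the image of $\pi_1^{et}(X_{\Fb})$ and $\bG_\ell^{\geo}$ for its Zariski closure. By Deligne \cite{De80}, the identity component of $\bG_\ell^{\geo}$ is semisimple. Let $\bG_\ell^{\scn}$ be its simply connected cover and $\pi:\bG_\ell^{\scn}\to\bG_\ell^{\geo}$ the natural map. A subgroup of $\bG_\ell^{\scn}(\Q_\ell)$ is \emph{hyperspecial} if it equals $\cG(\Z_\ell)$ for a reductive $\Z_\ell$-model $\cG$ of $\bG_\ell^{\scn}$. The following statement, now a theorem, was formulated by Hui \cite{Hu15}.

\begin{customconj}{1}\label{conj}
For $\ell\gg0$, the subgroup $\pi^{-1}(\Gamma_\ell^{\geo})\subset\bG_\ell^{\scn}(\Q_\ell)$ is hyperspecial maximal compact.
\end{customconj}

Over $\mathbb{C}$, the representations for the various $\ell$ come from one representation on Betti cohomology, and strong approximation \cite{MVW84} applies. In characteristic $p$ there is no such common source. Larsen \cite{La95} obtained maximality results for compatible systems at a set of primes of density one. The main theorem of \cite{Hu15} says that Conjecture \ref{conj} holds if $\bar V_\ell$ is semisimple for $\ell\gg0$. Cadoret, Hui and Tamagawa \cite{CHT17} then proved geometric semisimplicity and maximality for smooth proper families over any algebraically closed field. Both papers reach maximality by comparing $\bG_\ell^{\geo}$ with the Nori envelope \cite{No87} of the monodromy modulo $\ell$. Both need the theorem of Cadoret and Tamagawa \cite{CT19} that, after a fixed finite cover, this finite group is generated by its elements of order $\ell$. For general compatible systems there is a proof by B\"ockle, Gajda and Petersen \cite{BGP19}, based on the Langlands correspondence and again on Nori envelopes. Cadoret obtains semisimplicity in that setting from a version of Weil II with ultraproduct coefficients, see \cite{Ca}.

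We stay in the setting of \cite{Hu15}. The three theorems below are known, and our purpose is to prove them more simply. The first is \cite[Thm.~2]{Hu15}.

\begin{customthm}{2}
Fix $m\geq0$. For $\ell\gg0$, the spaces of $\pi_1^{et}(X_{\Fb})$-invariants in $\bar V_\ell^{\otimes m}$ and in $V_\ell^{\otimes m}$ have the same dimension.
\end{customthm}

The proof is in \S2. We restrict $f$ to an affine curve and work with the fundamental group $\Pi$ of that curve \emph{over the $\Z_\ell$-extension of $\F_q$}. This group has no $H^2$ modulo $\ell$, and weights show that the relevant lattices $M$ satisfy $H^1(\Pi,\End(M/\ell M))=0$. These two facts give our main tool, Lemma \ref{conjugate}: \emph{a closed subgroup of $\GL(M)$ that contains the image of $\Pi$ modulo $\ell$ contains a conjugate of the whole image.} We apply it to a parabolic subgroup, a Levi subgroup and a finite subgroup.

\begin{customthm}{3}
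Conjecture \ref{conj} is true, with no assumption on $\bar V_\ell$.
\end{customthm}

This contains \cite[Thm.~3]{Hu15}. It is proved in \S3 by taking for $M$ the integral Lie algebra $\fg$ of $\bG_\ell^{\geo}$. The lemma shows that $\fg$ is spanned by logarithms of elements of $\Gamma_\ell^{\geo}$ and that its Killing form is perfect. The second property provides a hyperspecial subgroup, and the first shows that the monodromy fills it. The former hypothesis then follows in a few lines, in its geometric form (\S4).

\begin{customthm}{4}
For $\ell\gg0$, the action of $\pi_1^{et}(X_{\Fb})$ on $\bar V_\ell$ is semisimple.
\end{customthm}

Like \cite{Hu15} and \cite{CHT17}, we rely on the theorems of Deligne, Gabber and de Jong recalled in \S2. We do not use Nori envelopes, \cite{CT19}, tame ramification, the Langlands correspondence (which enters \cite{Hu15} through \cite{Ch04}), or any result on finite simple groups. From Bruhat--Tits theory we need only that hyperspecial subgroups are maximal compact.

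Several ideas are borrowed. The reduction to a curve follows Step V in the proof of \cite[Thm.~2]{Hu15}, with an $L$-function argument from \cite[\S2]{LP95} in place of \cite{Ch04}. The use of weights modulo $\ell$ comes from Step II of that proof. Splitting extensions by the weights on $H^1$ is Deligne's method \cite[3.4]{De80}. It was adapted to $\F_\ell$-coefficients in \cite{CHT17}, where quotient modules also appear. Lemma \ref{conjugate} is a successive approximation of the kind familiar in deformation theory \cite{Ma89},\cite{dJ01}, and the passage from $\End(M/\ell M)$ to its quotients has a counterpart for quiver representations \cite{CR08}. Logarithms of unipotent elements and products of one-parameter subgroups go back to Nori \cite{No87} and Gabber \cite[Ch.~12]{Ka88}, see also \cite{La10}. Filling the congruence filtration by $\ell$th powers is Serre's device \cite[IV, 3.4]{Se98}. What we add is the choice of $\Pi$, Lemma \ref{conjugate} for an arbitrary closed subgroup, and its application to $\fg$.

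\section{Invariant dimensions}

Let $\Frob$ be the geometric Frobenius of $\F_q$. Besides the general formalism of \'etale cohomology, we use the following theorems.

\begin{enumerate}[(A)]
\item If $W/\F_q$ is smooth and projective, the characteristic polynomial of $\Frob$ on $H^i(W_{\Fb},\Q_\ell)$ has integer coefficients independent of $\ell$, and its roots have absolute value $q^{i/2}$ \cite{De74}. Moreover, $H^*(W_{\Fb},\Z_\ell)$ is torsion-free for $\ell\gg0$ \cite{Ga83}.
\item For a lisse $\Q_\ell$-sheaf, pure of weight $v$, on a smooth geometrically connected $\F_q$-variety, $H^i_c$ has weights $\leq v+i$, and the Zariski closure of the geometric monodromy has semisimple identity component \cite[3.3.1, 1.3.9, 3.4.1(iii)]{De80}.
\item Every integral $\F_q$-variety is the target of a proper, surjective, generically finite morphism from the complement of a strict normal crossings divisor in a smooth projective $\F_q$-variety \cite[Thm.~4.1]{dJ96}.
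\end{enumerate}

Our theorems concern only $\pi_1^{et}(X_{\Fb})$, so we may move the base point and replace $\F_q$ by a finite extension.

\begin{lemma}\label{curve}
After enlarging $\F_q$, there are a smooth, affine, geometrically connected curve $C/\F_q$ and a morphism $C\to X$ such that $\pi_1^{et}(C_{\Fb})$ has Zariski dense image in $\bG_\ell^{\geo}$ for every $\ell\nmid q$.
\end{lemma}

\begin{proof}
If $\dim X=0$, take $C=\A^1$. Otherwise fix a prime $\ell_0\nmid q$. The Frattini subgroup $N$ of the compact $\ell_0$-adic Lie group $\Gamma_{\ell_0}^{\geo}$ is open \cite[10.6]{Se89}, and no proper closed subgroup maps onto $\Gamma_{\ell_0}^{\geo}/N$. Choose a nonempty affine open $U\subset X_{\Fb}$ with an \'etale map to $\A^{\dim X}$, and let $U'\to U$ be the connected Galois cover with group $\Gamma_{\ell_0}^{\geo}/N$. By Bertini's theorem \cite[Thm.~6.10]{Jo83}, a general line has irreducible preimage in $U'$. Its preimage in $U$ is then a smooth connected affine curve whose fundamental group maps onto $\Gamma_{\ell_0}^{\geo}/N$, hence onto $\Gamma_{\ell_0}^{\geo}$. Let $C$ be a model of this curve over a finite field.

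Let $S$ be $X$ or $C$, of dimension $e$. The representation $T_\ell:=V_\ell^{\otimes a}\otimes(V_\ell^\vee)^{\otimes b}$ is pure of weight $v=(a-b)w$. By the trace formula and (B), its $L$-function on $S$ has exactly
$$\dim H_c^{2e}(S_{\Fb},T_\ell)=\dim T_\ell^{\pi_1^{et}(S_{\Fb})}$$
poles of absolute value $q^{-e-v/2}$, counted with multiplicity. By (A), this number is independent of $\ell$. It is the same for $X$ and $C$ when $\ell=\ell_0$, hence for all $\ell$. In characteristic $0$, a closed subgroup of $\GL_n$ with reductive identity component is the pointwise stabilizer of its invariants in the mixed tensor spaces \cite[Prop.~3.1]{De82}. The two Zariski closures are therefore equal.
\end{proof}

\begin{lemma}\label{weights}
Let $Z/\F_q$ be a smooth variety and let $i>2r$ be integers. For $\ell\gg0$, the operator $\Frob-1$ is invertible on $H^i(Z_{\Fb},\F_\ell(r))$.
\end{lemma}

\begin{proof}
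If $Z$ is projective, (A) shows that for $\ell\gg0$ the determinant of this operator is the reduction of a fixed nonzero rational number.

Next let $Z=W\setminus(D_1\cup\dots\cup D_s)$, where $W$ is smooth projective and the $D_j$ are smooth divisors with normal crossings. Put $U=W\setminus\bigcup_{j<s}D_j$ and $T=U\cap D_s$. Induction on $s$ applies to both ends of the Gysin sequence
$$H^i(U_{\Fb},\F_\ell(r))\to H^i(Z_{\Fb},\F_\ell(r))\to H^{i-1}(T_{\Fb},\F_\ell(r-1)),$$
so $1$ is not an eigenvalue of $\Frob$ in the middle.

In general we may assume $Z$ connected. Take $h:Z'\to Z$ as in (C). Since $h_*h^*=\deg h$, the map $h^*$ is injective for $\ell\nmid\deg h$, and the previous case applies to $Z'$.
\end{proof}

Fix $C$ as in Lemma \ref{curve} and put
$$\Delta:=\pi_1^{et}(C_{\Fb}),\qquad \Pi:=\pi_1^{et}(C_{k_\ell}),\qquad\text{where } k_\ell:=\bigcup_{j\geq0}\F_{q^{\ell^j}}.$$
The quotient $\Pi/\Delta$ is the prime-to-$\ell$ part of $\hat\Z$. A \emph{lattice} will mean a free $\Z_\ell$-module $M$ of finite rank with a continuous action of $\Pi$, and we write $\bar M:=M/\ell M$. We call $M$ \emph{rigid} if $H^1(\Pi,\End\bar M)=0$. If $M$ is rigid and $\bar M'$ is a direct summand of the $\Pi$-module $\bar M$, then $M'$ is rigid.

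From now on $\ell$ is so large that, by (A), $L:=H^w(Y_{\bar x_0},\Z_\ell)$ is a lattice with $\bar L=\bar V_\ell$. Its rank $n$ is independent of $\ell$. Put
$$L^{a,b}:=L^{\otimes a}\otimes(L^\vee)^{\otimes b},\qquad E:=L^{1,1}=\End L.$$
Let $\Lambda^{\geo}\subset\Lambda$ be the images of $\Delta\subset\Pi$ in $\GL(L)$. The group $\Lambda/\Lambda^{\geo}$ has order prime to $\ell$ and has an open pro-$\ell$ subgroup, so it is finite. Hence the identity component of the Zariski closure of $\Lambda$ is the semisimple group $\bG:=(\bG_\ell^{\geo})^\circ$. In particular, every $L^{a,b}\otimes\Q_\ell$ is a semisimple $\Pi$-module.

\begin{prop}\label{vanishing}
\begin{enumerate}[(i)]
\item For fixed $a,b\geq0$ and $\ell\gg0$, the lattice $L^{a,b}$ is rigid.
\item If $M$ is rigid, then $H^1(\Pi,Q)=0$ for every quotient $Q$ of the $\Pi$-module $\End\bar M$.
\end{enumerate}
\end{prop}

\begin{proof}
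Let $N$ be a finite $\F_\ell[\Pi]$-module. As $\Pi/\Delta$ has order prime to $\ell$, we have $H^i(\Pi,N)=H^i(\Delta,N)^{\Pi/\Delta}$. The map $H^i(\Delta,N)\to H^i(C_{\Fb},N)$ is bijective for $i=1$ and injective for $i=2$, and its target vanishes for $i\geq2$ because $C$ is an affine curve. Thus $H^2(\Pi,N)=0$. Taking for $N$ the kernel of $\End\bar M\to Q$ gives (ii).

For (i), let $m=a+b$ and $N=\End\bar L^{a,b}=\bar E^{\otimes m}$. Let $g:Z\to C$ be the $2m$-fold fiber power of $Y\times_XC\to C$. By Poincar\'e duality in the fibers, applied to each connected component of $Y\times_XC$, and by the K\"unneth formula, $N$ is a direct summand of $\bigoplus_rR^{2r}g_*\F_\ell(r)$. The Leray spectral sequence of $g$ has only two columns, so
$$H^1(C_{\Fb},R^{2r}g_*\F_\ell(r))\hookrightarrow H^{2r+1}(Z_{\Fb},\F_\ell(r)).$$
By Lemma \ref{weights}, $\Frob-1$ is invertible on $H^1(\Delta,N)$ for $\ell\gg0$. On this finite $\F_\ell$-vector space, $\Pi/\Delta$ acts through the group generated by $\Frob^{\ell^j}$ for some $j$. Since $\Frob^{\ell^j}-1=(\Frob-1)^{\ell^j}$, there are no nonzero invariants.
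\end{proof}

\begin{lemma}\label{conjugate}
Let $M$ be a rigid lattice with action $\rho:\Pi\to\GL(M)$, and put $K_j:=1+\ell^j\End M$. If $P\subset\GL(M)$ is a closed subgroup with $\rho(\Pi)\subset K_1P$, then $k^{-1}\rho(\Pi)k\subset P$ for some $k\in K_1$.
\end{lemma}

\begin{proof}
Suppose $\rho(\Pi)\subset K_jP$ for some $j\geq1$. The map $1+\ell^jy\mapsto\bar y$ identifies $K_j/K_{j+1}$ with $\End\bar M$, compatibly with conjugation. Since $K_j$ acts trivially on this group and $P$ normalizes $K_j\cap P$,
$$Q:=K_j/K_{j+1}(K_j\cap P)$$
is a quotient of the $\Pi$-module $\End\bar M$. Write $\rho(g)=c_gp_g$ with $c_g\in K_j$ and $p_g\in P$. The class $[c_g]\in Q$ depends only on $\rho(g)$ modulo $K_{j+1}$. The identity
$$\rho(gh)=c_g\,(p_gc_hp_g^{-1})\,p_gp_h$$
shows that $g\mapsto[c_g]$ is a continuous cocycle. By Proposition \ref{vanishing}(ii), there is $k_j\in K_j$ with $[c_g]=[k_j]-g[k_j]$ for all $g$. Then
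$$k_j^{-1}\rho(g)k_j=k_j^{-1}c_g\,(p_gk_jp_g^{-1})\,p_g\in K_{j+1}P.$$
Conjugation by $k_j$ does not change the action on $\bar M$, so we can continue with $j+1$. The product $k=k_1k_2\cdots$ converges, and $k^{-1}\rho(\Pi)k\subset\bigcap_jK_jP=P$.
\end{proof}

\begin{prop}\label{structure}
Let $M$ be a rigid lattice such that $M\otimes\Q_\ell$ is semisimple.
\begin{enumerate}[(i)]
\item The $\Pi$-module $\bar M$ is semisimple.
\item Every decomposition of $\bar M$ as a direct sum of $\Pi$-submodules lifts to such a decomposition of $M$.
\item If the image of $\Pi$ in $\GL(\bar M)$ has order prime to $\ell$, then reduction modulo $\ell$ is injective on the image of $\Pi$ in $\GL(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Lift a composition series of $\bar M$ to a flag of $\Z_\ell$-direct summands of $M$. Its stabilizer $P$ maps onto the stabilizer of the reduced flag, so Lemma \ref{conjugate} applies. Translating the flag by $k$ gives a $\Pi$-stable flag whose graded pieces are lattices $S_i$ with $\bar S_i$ simple. As $M\otimes\Q_\ell$ is semisimple, there are nonzero $\Pi$-maps $S_i\to M$ and $M\to S_i$ for every $i$. Scale them so that they are nonzero modulo $\ell$. By simplicity, they induce
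$$\bar S_i\hookrightarrow\bar M\qquad\text{and}\qquad\bar M\twoheadrightarrow\bar S_i.$$
Hence every $\Hom(\bar S_i,\bar S_j)$ is a quotient of $\End\bar M$. Proposition \ref{vanishing}(ii) gives $\Ext^1_{\F_\ell[\Pi]}(\bar S_i,\bar S_j)=0$ for all $i,j$, in the category of finite continuous modules. So $\bar M$ is semisimple.

(ii) Lift the decomposition to one of $\Z_\ell$-modules, apply Lemma \ref{conjugate} to the subgroup preserving each summand, and translate the summands by $k$.

(iii) By the Schur--Zassenhaus theorem, $\rho(\Pi)$ has a finite subgroup $P$ that maps isomorphically onto the image of $\Pi$ in $\GL(\bar M)$. Lemma \ref{conjugate} conjugates $\rho(\Pi)$ into $P$, so $\rho(\Pi)=P$.
\end{proof}

\begin{customthm}{2}
Fix $m\geq0$. For $\ell\gg0$, the spaces of $\pi_1^{et}(X_{\Fb})$-invariants in $\bar V_\ell^{\otimes m}$ and in $V_\ell^{\otimes m}$ have the same dimension.
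\end{customthm}

\begin{proof}
More generally, fix $a,b$ and take $\ell$ so large that $M=L^{a,b}$ is rigid. By Proposition \ref{structure}(i),(ii), the $\Pi$-submodule $\bar M^\Delta$ lifts to a direct summand $S$ of the lattice $M$. This summand is rigid, and $\Pi$ acts on $\bar S$ through $\Pi/\Delta$. By Proposition \ref{structure}(iii), $\Delta$ acts trivially on $S$. Thus $M^\Delta\to\bar M^\Delta$ is onto. Invariants form a saturated submodule, and $M^\Delta=M^{\pi_1^{et}(X_{\Fb})}$ by Lemma \ref{curve}. Hence
\begin{equation}\label{sandwich}
\bar M^\Delta=M^\Delta\otimes\F_\ell=M^{\pi_1^{et}(X_{\Fb})}\otimes\F_\ell\subset\bar M^{\pi_1^{et}(X_{\Fb})}\subset\bar M^\Delta,
\end{equation}
and equality holds throughout. Now take $(a,b)=(m,0)$.
\end{proof}

\section{Maximality}

We keep the notation of \S2 and recall four general facts.

\begin{enumerate}[(A)]
\setcounter{enumi}{3}
\item If $\ell$ is large in terms of $e\geq1$, every Lie algebra $\mathfrak h$ of dimension $e$ over $\F_\ell$ with $[\mathfrak h,\mathfrak h]=\mathfrak h$ has nonzero Killing form. Indeed, the structure constants of the counterexamples form a scheme of finite type over $\Z$. By Cartan's solvability criterion its generic fiber is empty, so almost all its fibers are empty.
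\item Let $\bG/\Q_\ell$ be connected semisimple, and let $\fg$ be a $\Z_\ell$-form of $\Lie\bG$ with perfect Killing form. Then the adjoint group of $\bG$ extends to an adjoint semisimple $\Z_\ell$-group scheme $\cA$ with Lie algebra $\fg$. The adjoint representation $\cA\to\GL_{\fg}$ is a closed embedding, and the simply connected cover extends to a central isogeny $\cG\to\cA$ of semisimple $\Z_\ell$-group schemes \cite[Cor.~1.3, Lemmas 2.5.1, 2.3.1]{Va16}. (The scheme $\cA$ is the identity component of $\mathrm{Aut}(\fg)$, which is smooth by Whitehead's lemma.)
\item A connected semisimple group of dimension $d$ over $\F_\ell$ has at most $(\ell+1)^d$ rational points, by the order formula. If it is simply connected, its group of rational points is generated by unipotent elements \cite[Thm.~12.4]{St68}.
\item Hyperspecial subgroups are maximal compact \cite[3.2, 3.8]{Ti79}.
\end{enumerate}

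An element $u$ of a profinite group is an \emph{$\ell$-element} if $u^{\ell^j}\to1$. Every $\ell$-element of a quotient lifts to an $\ell$-element: take the $\ell$-part of any lift.

\begin{customthm}{3}
Conjecture \ref{conj} is true, with no assumption on $\bar V_\ell$.
\end{customthm}

\begin{proof}
Take $\ell$ so large that $E$ is rigid. All further lower bounds on $\ell$ depend only on $n$, the first being $\ell>2n$. Put
$$\fg:=E\cap\Lie\bG,\qquad d:=\dim\bG\leq n^2.$$
We may assume $d>0$, so that $n\geq2$. The lattice $\fg$ is saturated in $E$, so $\bar\fg\subset\bar E$. Let $\Lambda^+$ be the closed subgroup generated by the $\ell$-elements of $\Lambda$. Since $\Lambda/\Lambda^{\geo}$ has order prime to $\ell$, we have $\Lambda^+\subset\Lambda^{\geo}\subset\Gamma_\ell^{\geo}$.

\smallskip
\textit{\textbf{Step I}. Logarithms.}
If $y\in E$ has nilpotent reduction, then $y^n\in\ell E$. For $k\geq n$,
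$$\lfloor k/n\rfloor>\frac{k}{2n}\geq\frac{k}{\ell-1}\geq v_\ell(k!).$$
So the elements $y^k/k!$ lie in $E$, lie in $\ell E$ for $k\geq n$, and tend to $0$. Let $u\in\Lambda$ be an $\ell$-element. Taking $y=u-1$, we see that $x:=\log u$ converges in $E$ and that $\bar x$ is nilpotent. Taking $y=x$, we get for $t\in\Z_\ell$
\begin{equation}\label{exp}
u^t=\sum_{k\geq0}t^k\frac{x^k}{k!}\equiv\sum_{k<n}t^k\frac{x^k}{k!}\pmod{\ell E}.
\end{equation}
Substitute this series into a polynomial that vanishes on $\bG$. The resulting power series in $t$ converges on $\Z_\ell$. It vanishes on an open subgroup, because $\Lambda\cap\bG(\Q_\ell)$ is open in $\Lambda$, so it is zero. Evaluating at $t=1$ and differentiating at $t=0$ give $u\in\bG(\Q_\ell)$ and $x\in\fg$. In particular, $\Lambda^+\subset\bG(\Q_\ell)$.

\smallskip
\textit{\textbf{Step II}. The logarithms span $\fg$, and its Killing form is perfect.}
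By Proposition \ref{structure}(i), $\bar E$ is semisimple. So $\bar\fg$ is a semisimple direct summand of $\bar E$, and $\fg$ is rigid. Let $\fn\subset\bar\fg$ be the $\Pi$-submodule spanned by the reductions of the logarithms of the $\ell$-elements of $\Lambda$. By Proposition \ref{structure}(ii), there is a decomposition into lattices
$$\fg=\bigoplus_i\fg_i$$
such that each $\bar\fg_i$ is a simple $\Pi$-module and $\fn$ is a sum of some of the $\bar\fg_i$. Each $\fg_i\otimes\Q_\ell$ is stable under $\Lambda$, hence under $\bG$. So the $\fg_i$ are ideals, and distinct ones commute.

Fix $i$. The image of $\Pi$ in $\GL(\fg_i)$ is infinite, since otherwise $\fg_i$ would be central in the semisimple algebra $\Lie\bG$. By Proposition \ref{structure}(iii), the image in $\GL(\bar\fg_i)$ has order divisible by $\ell$. Thus some $\ell$-element $u\in\Lambda$ acts nontrivially on $\bar\fg_i$. By \eqref{exp}, $\bar u$ is a polynomial in $\overline{\log u}$, so
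$$[\fn,\bar\fg_i]\neq0.$$
It follows that $\bar\fg_i$ is one of the summands of $\fn$, and that it is not abelian.

Hence $\fn=\bar\fg$. By Nakayama's lemma there are $\ell$-elements $u_1,\dots,u_d\in\Lambda$ whose logarithms $x_1,\dots,x_d$ form a $\Z_\ell$-basis of $\fg$. Next, $[\bar\fg_i,\bar\fg_i]$ is a nonzero $\Pi$-submodule of $\bar\fg_i$, so it equals $\bar\fg_i$. By (D), the radical of the Killing form of $\bar\fg_i$ is a proper $\Pi$-submodule, so it is zero. The Killing form of $\fg$ is therefore perfect. Let $\cG\to\cA$ be given by (E). Then
$$H:=\Ad(\Lambda^+)\subset\cA(\Q_\ell)\cap\GL(\fg)=\cA(\Z_\ell).$$

\smallskip
\textit{\textbf{Step III}. The index of $H$ in $\cA(\Z_\ell)$ is less than $\ell$.}
For $j\geq1$, let $A_j\subset\cA(\Z_\ell)$ be the kernel of reduction modulo $\ell^j$. The map $1+\ell^jy\mapsto\bar y$ embeds $A_j/A_{j+1}$ in $\Lie\cA_{\F_\ell}=\ad\bar\fg$. By \eqref{exp},
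$$\Ad(u_i^{\ell^j})\equiv1+\ell^j\ad x_i\pmod{\ell^{j+1}},$$
so these $d$ elements generate $A_j/A_{j+1}$. As $H$ is closed, it contains $A_1$.

It remains to bound from below the order of the image $\bar H\subset\cA(\F_\ell)$. By \eqref{exp}, the map
$$\F_\ell^d\to\bar H\subset\Hom(\bar\fg,\bar E),\qquad(t_1,\dots,t_d)\mapsto\Ad(\bar u_1^{t_1}\cdots\bar u_d^{t_d})$$
is given by polynomials of degree at most $D:=2n^3$. Its linear part $t\mapsto\sum t_i\ad\bar x_i$ is injective, because $\bar\fg$ has trivial center. Composing with a suitable linear projection gives a polynomial map $\theta:\A^d\to\A^d$ over $\F_\ell$, of degree at most $D$, whose Jacobian determinant $J$ satisfies $J(0)\neq0$. Since $\deg J\leq dD$, the polynomial $J$ has at most $dD\ell^{d-1}$ zeros in $\F_\ell^d$. This is at most $\ell^d/2$ for $\ell$ large. A point where $J\neq0$ is isolated in its fiber of $\theta$, and a fiber has at most $D^d$ isolated points by B\'ezout's theorem. Hence $|\bar H|\geq\ell^d/(2D^d)$. By (F),
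$$[\cA(\Z_\ell):H]\leq\frac{2D^d(\ell+1)^d}{\ell^d}\leq2(2D)^{n^2},$$
which is less than $\ell$ for $\ell$ large.

\smallskip
\textit{\textbf{Step IV}. Conclusion.}
Let $g\in\cG(\Z_\ell)$ be an $\ell$-element. Its image $\Ad\pi(g)$ in $\cA(\Z_\ell)$ acts on the cosets of $H$ by a permutation of $\ell$-power order. This permutation is trivial by Step III, so $\Ad\pi(g)\in H$. Choose an $\ell$-element $u\in\Lambda^+$ with $\Ad u=\Ad\pi(g)$. Then $z:=u^{-1}\pi(g)$ lies in the finite center of $\bG$. Thus $u$ and $\pi(g)$ commute, and $z$ has $\ell$-power order. But $\GL_n(\Q_\ell)$ has no element of order $\ell$, since $[\Q_\ell(\zeta_\ell):\Q_\ell]=\ell-1>n$. Therefore $\pi(g)=u\in\Gamma_\ell^{\geo}$.

The map $\cG(\Z_\ell)\to\cG(\F_\ell)$ is onto with pro-$\ell$ kernel. By (F), the group $\cG(\Z_\ell)$ is generated by $\ell$-elements, so
$$\cG(\Z_\ell)\subset\pi^{-1}(\Gamma_\ell^{\geo}).$$
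The right side is compact because $\pi$ is a finite morphism. The left side is hyperspecial, so the two are equal by (G).
\end{proof}

\section{Semisimplicity}

This section uses only \S2.

\begin{customthm}{4}
For $\ell\gg0$, the action of $\pi_1^{et}(X_{\Fb})$ on $\bar V_\ell$ is semisimple.
\end{customthm}

\begin{proof}
Take $\ell$ so large that $L$ and $E$ are rigid. By Proposition \ref{structure}(i), $\bar V_\ell$ is semisimple under $\Pi$, hence under its normal subgroup $\Delta$. So every $\pi_1^{et}(X_{\Fb})$-submodule of $\bar V_\ell$ is the image of a projector in $\bar E^\Delta$. By \eqref{sandwich} for $M=E$, this projector commutes with $\pi_1^{et}(X_{\Fb})$. Its kernel is a stable complement.
\end{proof}

\begin{thebibliography}{MVW84}

\bibitem[BGP19]{BGP19}
B\"ockle, Gebhard; Gajda, Wojciech; Petersen, Sebastian:
On the semisimplicity of reductions and adelic openness for $E$-rational compatible systems over global function fields,
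\textit{Trans. Amer. Math. Soc.} \textbf{372} (2019); arXiv:1901.03654.

\bibitem[Ca]{Ca}
Cadoret, Anna:
Ultraproduct coefficients in \'etale cohomology -- a survey,
\url{https://webusers.imj-prg.fr/~anna.cadoret/JNTCetraro.pdf}.

\bibitem[CHT17]{CHT17}
Cadoret, Anna; Hui, Chun Yin; Tamagawa, Akio:
Geometric monodromy -- semisimplicity and maximality,
\textit{Ann. of Math.} (2) \textbf{186} (2017), 205--236; arXiv:1702.07017.

\bibitem[CT19]{CT19}
Cadoret, Anna; Tamagawa, Akio:
On the geometric image of $\F_\ell$-linear representations of \'etale fundamental groups,
\textit{Int. Math. Res. Not.} (2019).

\bibitem[CR08]{CR08}
Caldero, Philippe; Reineke, Markus:
On the quiver Grassmannian in the acyclic case,
\textit{J. Pure Appl. Algebra} \textbf{212} (2008), 2369--2380.

\bibitem[Ch04]{Ch04}
Chin, CheeWhye:
Independence of $\ell$ of monodromy groups,
\textit{J. Amer. Math. Soc.} \textbf{17} (2004), 723--747.

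\bibitem[dJ96]{dJ96}
de Jong, Aise Johan:
Smoothness, semi-stability and alterations,
\textit{Publ. Math. IH\'ES} \textbf{83} (1996), 51--93.

\bibitem[dJ01]{dJ01}
de Jong, Aise Johan:
A conjecture on arithmetic fundamental groups,
\textit{Israel J. Math.} \textbf{121} (2001), 61--84.

\bibitem[De74]{De74}
Deligne, Pierre:
La conjecture de Weil I,
\textit{Publ. Math. IH\'ES} \textbf{43} (1974), 273--307.

\bibitem[De80]{De80}
Deligne, Pierre:
La conjecture de Weil II,
\textit{Publ. Math. IH\'ES} \textbf{52} (1980), 137--252.

\bibitem[De82]{De82}
Deligne, Pierre:
Hodge cycles on abelian varieties, in \textit{Hodge Cycles, Motives, and Shimura Varieties},
Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[Ga83]{Ga83}
Gabber, Ofer:
Sur la torsion dans la cohomologie $l$-adique d'une vari\'et\'e,
\textit{C. R. Acad. Sci. Paris S\'er. I} \textbf{297} (1983), 179--182.

\bibitem[Hu15]{Hu15}
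Hui, Chun Yin:
Invariant dimensions and maximality of geometric monodromy action,
arXiv preprint, August 2015.

\bibitem[Jo83]{Jo83}
Jouanolou, Jean-Pierre:
\textit{Th\'eor\`emes de Bertini et applications},
Progress in Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem[Ka88]{Ka88}
Katz, Nicholas M.:
\textit{Gauss Sums, Kloosterman Sums, and Monodromy Groups},
Ann. of Math. Studies \textbf{116}, Princeton University Press, 1988.

\bibitem[La95]{La95}
Larsen, Michael:
Maximality of Galois actions for compatible systems,
\textit{Duke Math. J.} \textbf{80} (1995), 601--630.

\bibitem[La10]{La10}
Larsen, Michael:
Exponential generation and largeness for compact $p$-adic Lie groups,
\textit{Algebra Number Theory} \textbf{4} (2010), no.~8.

\bibitem[LP95]{LP95}
Larsen, Michael; Pink, Richard:
Abelian varieties, $l$-adic representations, and $l$-independence,
\textit{Math. Ann.} \textbf{302} (1995), 561--579.

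\bibitem[MVW84]{MVW84}
Matthews, C. R.; Vaserstein, L. N.; Weisfeiler, B.:
Congruence properties of Zariski-dense subgroups I,
\textit{Proc. London Math. Soc.} (3) \textbf{48} (1984), 514--532.

\bibitem[Ma89]{Ma89}
Mazur, Barry:
Deforming Galois representations, in \textit{Galois Groups over $\Q$},
MSRI Publ. \textbf{16}, Springer, 1989, 385--437.

\bibitem[No87]{No87}
Nori, Madhav V.:
On subgroups of $\GL_n(\F_p)$,
\textit{Invent. Math.} \textbf{88} (1987), 257--275.

\bibitem[Se89]{Se89}
Serre, Jean-Pierre:
\textit{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

\bibitem[Se98]{Se98}
Serre, Jean-Pierre:
\textit{Abelian $l$-adic Representations and Elliptic Curves}, A K Peters, 1998.

\bibitem[St68]{St68}
Steinberg, Robert:
\textit{Endomorphisms of Linear Algebraic Groups},
Mem. Amer. Math. Soc. \textbf{80}, 1968.

\bibitem[Ti79]{Ti79}
Tits, Jacques:
Reductive groups over local fields,
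Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[Va16]{Va16}
Vasiu, Adrian:
Extension theorems for reductive group schemes,
\textit{Algebra Number Theory} \textbf{10} (2016), 89--115. Numbering as in arXiv:math/0406508.

\end{thebibliography}
\end{document}
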